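# A short proof of the Gesztesy–Karwowski–Zhao theorem on limits of solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesztesy, Karwowski, and Zhao proved that $N$-soliton solutions of the Korteweg–de Vries (KdV) equation converge as $N\to\infty$ under a summability condition, and they analyzed the Schrödinger operator of the limit. We obtain their theorems from a Riccati equation and one explicit unitary map. The map identifies the Schrödinger operator with the direct sum of the free operator and a diagonal matrix. In particular, there is never any singular continuous spectrum, and the prescribed eigenvalues are the only ones.

## Introduction

This note gives an elementary proof of the results of Gesztesy, Karwowski, and Zhao [5, 6] on infinite superpositions of solitons. These results answer two questions.

*When do $N$-soliton solutions converge to a solution of the KdV equation as $N\to\infty$?*

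*Can a smooth potential have an arbitrary bounded countable set of negative numbers among its eigenvalues, while its positive spectrum is purely absolutely continuous?*

We first recall the setting. For distinct $\kappa_j>0$ and $c_j>0$, the $N$-soliton solutions [4, 10] of
$$V_t-6VV_x+V_{xxx}=0 \tag{1}$$
are
$$V_N=-2\partial_x^2\ln\det(1+C_N),\qquad C_N(t,x)=\Big[\frac{c_jc_\ell}{\kappa_j+\kappa_\ell}e^{4(\kappa_j^3+\kappa_\ell^3)t-(\kappa_j+\kappa_\ell)x}\Big]_{j,\ell=1}^N. \tag{2}$$
Let $H_0=-d^2/dx^2$ in $L^2(\mathbb R)$. It is classical [3, 10] that both reflection coefficients of the pair $(H_0+V_N(t,\cdot),H_0)$ vanish and that its transmission coefficient is
$$T_N(k)=\prod_{j=1}^N\frac{k+i\kappa_j}{k-i\kappa_j}. \tag{3}$$

The main difficulty in letting $N\to\infty$ is that spectral types need not survive strong resolvent limits. The proof outlined in [5] therefore computes the Weyl $m$-functions of both half-lines. It applies a criterion of Mantlik and Schneider at positive energies, and a boundary value lemma based on $H^p$-theory, $0<p<1$, at negative energies.

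Other approaches describe limits of reflectionless potentials through $m$-functions [9, 12]. Hryniv, Melnyk, and Mykytyuk [8] treat summable $\kappa_j$ with arbitrary norming constants by approximation. Rybkin [14] inserts general negative spectrum by means of a Riemann–Hilbert problem and a limiting argument. Closest to our method is the work of Gesztesy and Teschl [7], who insert finitely many eigenvalues with explicit transformation operators.

We show that a vector-valued version of their operator inserts all the eigenvalues at once. The spectral analysis then involves no passage to the limit in $N$ and no function theory. It needs only integration by parts and the spectral theorem.

## Main results

**Theorem 1.** *Let $\kappa_j>0$, $j\in\mathbb N$, be distinct, with $\kappa_*=\sup_j\kappa_j<\infty$. Let $c_j>0$ satisfy $\sum_jc_j^2/\kappa_j<\infty$.*

(i) *There is a solution $V_\infty\in C^\infty(\mathbb R^2)$ of (1) such that $-2\kappa_*^2\le V_\infty\le0$, $\lim_{x\to+\infty}V_\infty(t,x)=0$ for each $t$, and*
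$$\partial_t^m\partial_x^nV_N\to\partial_t^m\partial_x^nV_\infty\quad\text{locally uniformly on }\mathbb R^2,\qquad m,n\ge0. \tag{4}$$

(ii) *For each $t$, the operator $H_\infty(t)=H_0+V_\infty(t,\cdot)$ is unitarily equivalent to*
$$A=H_0\oplus\operatorname{diag}(-\kappa_j^2)\quad\text{in }L^2(\mathbb R)\oplus\ell^2(\mathbb N). \tag{5}$$
*Consequently,*
$$\sigma_{\rm ess}(H_\infty(t))=\{-\kappa_j^2\}'_{j\in\mathbb N}\cup[0,\infty),\qquad\sigma_{\rm ac}(H_\infty(t))=[0,\infty), \tag{6}$$
$$\sigma_{\rm sc}(H_\infty(t))=\emptyset,\qquad\sigma_p(H_\infty(t))=\{-\kappa_j^2\}_{j\in\mathbb N}. \tag{7}$$
*The eigenvalues are simple, and the spectrum in $(0,\infty)$ has multiplicity two. If $\kappa_j\to0$, then $\sigma(H_\infty(t))\cap(-\infty,0)=\sigma_d(H_\infty(t))=\{-\kappa_j^2\}_{j\in\mathbb N}$.*

In (6) the prime denotes the set of accumulation points. The symbol $\sigma_p$ stands for the set of eigenvalues and $\sigma_d$ for the discrete spectrum.

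Theorem 1 contains Theorem 1 of [5], and (7) sharpens it. In [5], $\sigma_{\rm sc}=\emptyset$ is asserted when $\{-\kappa_j^2\}'$ is countable, and $\sigma_p$ is located between $\{-\kappa_j^2\}$ and its closure. The second theorem of [5] also follows with little extra work.

**Theorem 2.** *Assume in addition that $\sum_j\kappa_j<\infty$, and fix $t\in\mathbb R$.*

(i) *For all $m,n\ge0$ and $1\le p\le\infty$,*
$$\big\|\partial_t^m\partial_x^n(V_N-V_\infty)(t,\cdot)\big\|_p\to0. \tag{8}$$

(ii) *The essential and absolutely continuous spectra of $H_\infty(t)$ equal $[0,\infty)$, there is no singular continuous spectrum, and $\sigma_p(H_\infty(t))=\sigma_d(H_\infty(t))=\{-\kappa_j^2\}_{j\in\mathbb N}$.*

(iii) *The scattering matrix of $(H_\infty(t),H_0)$ is $T_\infty(k)$ times the $2\times2$ identity matrix, where*
$$T_\infty(k)=\prod_{j=1}^\infty\frac{k+i\kappa_j}{k-i\kappa_j},\qquad k\in\mathbb C\setminus(\{i\kappa_j\}_{j\in\mathbb N}\cup\{0\}). \tag{9}$$

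## Proofs

From now on a prime means $\partial_x$. For $a,b\in\ell^2(\mathbb N)$ we write $a\cdot b=\sum_ja_jb_j$, and $aa^T$ is the operator $b\mapsto(a\cdot b)a$. Until Lemma 4 we allow $c_j\ge0$, so that truncated sequences are included.

Put $K=\operatorname{diag}(\kappa_j)$ and $E(t,x)=e^{4tK^3-xK}$. The vector $c=(c_j)$ lies in $\ell^2$, since $c_j^2\le\kappa_*c_j^2/\kappa_j$. Define
$$\varphi(t,x)=E(t,x)c,\qquad C(t,x)=\int_x^\infty\varphi(t,y)\varphi(t,y)^T\,dy=E(t,x)\,C(0,0)\,E(t,x). \tag{10}$$
The integral converges in norm because
$$\int_x^\infty\|\varphi(t,y)\|^2dy=\sum_j\frac{\varphi_j(t,x)^2}{2\kappa_j}<\infty.$$
Thus $C$ is compact and nonnegative, and its entries $\varphi_j\varphi_\ell/(\kappa_j+\kappa_\ell)$ are those in (2). Both $\|\varphi\|$ and $\|C\|$ tend to $0$ as $x\to+\infty$. Since $K$ is bounded, $\varphi$ and $C$ are smooth in norm, and (10) gives
$$\varphi'=-K\varphi,\quad\varphi_t=4K^3\varphi,\quad C'=-\varphi\varphi^T=-(KC+CK),\quad C_t=4(K^3C+CK^3). \tag{11}$$

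Now set
$$G=(1+C)^{-1},\qquad B=2G-1,\qquad\psi=G\varphi,\qquad q=\varphi\cdot\psi,\qquad V=2q'.$$
All these objects are real and smooth. The operators $G$ and $B$ are symmetric, with $0\le G\le1$ and $\|B\|\le1$. In particular $\|\psi\|\le\|\varphi\|$.

**Lemma 3.** *The function $V$ solves (1), and*
$$G'=\psi\psi^T,\qquad B'=2\psi\psi^T=K-BKB, \tag{12}$$
$$\psi'=-BK\psi,\qquad\psi''=(K^2+V)\psi, \tag{13}$$
$$V=-4\,\psi\cdot K\psi,\qquad-2\kappa_*^2\le V\le0. \tag{14}$$

*Proof.* Insert the two expressions for $C'$ into $G'=-GC'G$ and use $CG=GC=1-G$. The result is
$$G'=\psi\psi^T=GK+KG-2GKG,$$
which is (12). It follows that
$$\begin{aligned}
\psi'&=G'\varphi-GK\varphi=(1-2G)K\psi=-BK\psi,\\
q'&=-\varphi\cdot(1+B)K\psi=-2\,\psi\cdot K\psi,\\
\psi''&=(BKB-B')K\psi=(K-4\psi\psi^T)K\psi=(K^2+V)\psi.
\end{aligned}$$
Since $BKB\ge0$, (12) gives $2\psi\psi^T\le K$. Hence $2\|\psi\|^2\le\kappa_*$, which proves the bound in (14).

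Finally, by (11) and $\varphi-C\psi=\psi$,
$$q_t=2\varphi_t\cdot\psi-\psi\cdot C_t\psi=8(\varphi-C\psi)\cdot K^3\psi=8\,\psi\cdot K^3\psi.$$
Thus $V_t=32\,\psi'\cdot K^3\psi$. Differentiating $V=-4\psi\cdot K\psi$ and using (13), we get
$$V'=-8\,\psi'\cdot K\psi,\qquad V''=-8\,\psi'\cdot K\psi'-8\,\psi\cdot K^3\psi+2V^2,$$
$$V'''=-32\,\psi'\cdot K^3\psi+6VV'=-V_t+6VV'.\qquad\square$$

*Proof of Theorem 1(i).* Take $V_\infty=V$. By Lemma 3 it is a solution of (1) with the stated bounds, and $|V|\le4\kappa_*\|\varphi\|^2\to0$ as $x\to+\infty$.

Let $P_N$ be the projection onto the first $N$ coordinates. Replacing $c$ by $P_Nc$ replaces $C$ by $P_NCP_N=C_N\oplus0$. It replaces $V$ by $V_N$, because
$$(\ln\det(1+C_N))'=\operatorname{tr}\big[(1+C_N)^{-1}C_N'\big]=-P_N\varphi\cdot(1+P_NCP_N)^{-1}P_N\varphi.$$
We have $P_Nc\to c$, and $P_NC(0,0)P_N\to C(0,0)$ in norm by compactness. By (10), $P_N\varphi\to\varphi$ and $P_NCP_N\to C$ locally uniformly, together with all derivatives. The inverses $(1+P_NCP_N)^{-1}$ have norm at most $1$, so they converge to $G$ in the same sense. This proves (4). $\square$

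We turn to the spectrum. Fix $t$ and drop it from the notation. Since $V$ is bounded, $H=H_0+V$ is self-adjoint and has $C_0^\infty(\mathbb R)$ as a core. By (12) and $G(+\infty)=1$,
$$\int_x^\infty\psi_j(y)^2\,dy=1-G_{jj}(x)\le1. \tag{15}$$
If $c_j>0$, this number is positive, because $1-G\ge C/(1+\|C\|)$ and $C_{jj}>0$.

Let $\mathcal D$ be the dense subspace of those $f\in L^2(\mathbb R)$ that vanish on some half-line $(-\infty,a)$. For $f\in\mathcal D$ define
$$u(x)=\int_{-\infty}^x\psi(y)f(y)\,dy,\qquad Wf=f-\varphi\cdot u,\qquad Jf=u(+\infty). \tag{16}$$
Both $\|\varphi\|$ and $\|\psi\|$ are square integrable near $+\infty$. Hence $u$ is bounded, $Jf\in\ell^2$ exists, and $Wf\in L^2(\mathbb R)$.

**Lemma 4.** *Let all $c_j$ be positive. Then $Uf=(Wf,Jf)$ extends to a unitary operator from $L^2(\mathbb R)$ onto $L^2(\mathbb R)\oplus\ell^2(\mathbb N)$, and $UHU^{-1}=A$. The functions $\psi_j$ are orthonormal eigenfunctions of $H$.*

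*Proof. Step 1: $U$ is isometric.* Since $(1+C)u'=\varphi f$ and $C'=-\varphi\varphi^T$, we have almost everywhere
$$\big(\bar u\cdot(1+C)u\big)'=2\operatorname{Re}\big(\bar f\,\varphi\cdot u\big)-|\varphi\cdot u|^2=|f|^2-|Wf|^2.$$
Integrating over $\mathbb R$ and using $C(+\infty)=0$ gives
$$\|f\|^2=\|Wf\|^2+\|Jf\|^2.$$
So $U$ extends to an isometry on $L^2(\mathbb R)$. Let $\mathcal R$ be its range, which is closed.

*Step 2: $U$ intertwines $H$ and $A$.* Let $f\in C_0^\infty(\mathbb R)$. Two integrations by parts and (13) give
$$\int_{-\infty}^x\psi\,Hf\,dy=\psi'f-\psi f'-K^2u.$$
Letting $x\to+\infty$ shows that $JHf=-K^2Jf$. The same formula gives the first line below, and differentiating (16) gives the second:
$$\begin{aligned}
WHf&=-f''+qf'+\varphi\cdot K^2u+(V-\varphi\cdot\psi')f,\\
-(Wf)''&=-f''+qf'+\varphi\cdot K^2u+(q'+\varphi'\cdot\psi)f.
\end{aligned}$$
The right sides agree because $V=2q'$. Hence $Wf\in\operatorname{dom}H_0$ and $AUf=UHf$. As $C_0^\infty(\mathbb R)$ is a core for $H$ and $A$ is closed, this holds for all $f\in\operatorname{dom}H$. Therefore
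$$U(H-z)^{-1}=(A-z)^{-1}U,\qquad z\in\mathbb C\setminus\mathbb R. \tag{17}$$
In particular, $\mathcal R$ is invariant under all these resolvents of $A$, and hence under the spectral projections of $A$.

*Step 3: $U$ is onto.* Let $e_j$ be the standard basis of $\ell^2$. The $\kappa_j$ are distinct, so the spectral projection of $A$ for $\{-\kappa_j^2\}$ is the projection onto $(0,e_j)$. By the remark after (15), $\psi_j\not\equiv0$, so $(Jf)_j\ne0$ for some $f\in\mathcal D$. Thus $(0,e_j)\in\mathcal R$ for every $j$, and $0\oplus\ell^2\subset\mathcal R$.

Given $g\in C_0^\infty(\mathbb R)$, put
$$v(x)=\int_{-\infty}^x\varphi(y)g(y)\,dy,\qquad f=g+\psi\cdot v.$$
Then $f\in\mathcal D$, since $v$ is bounded and vanishes near $-\infty$. By (12),
$$(Gv)'=\psi\,(\psi\cdot v)+\psi g=\psi f.$$
So $u=Gv$ in (16), and $Wf=f-\psi\cdot v=g$. Hence $(g,0)=Uf-(0,Jf)\in\mathcal R$. Since $\mathcal R$ is closed, $U$ is onto, and (17) gives $UHU^{-1}=A$.

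Finally, $(Jf)_j=\int\psi_jf$ for $f\in\mathcal D$ means that $\psi_j=U^*(0,e_j)$. This proves the last assertion. $\square$

*Proof of Theorem 1(ii).* Lemma 4 is the equivalence (5). The operator $H_0$ is purely absolutely continuous, with spectrum $[0,\infty)$ of multiplicity two. The operator $-K^2$ has an orthonormal basis of eigenvectors, with simple eigenvalues $-\kappa_j^2$. Its essential spectrum is the set of accumulation points of these eigenvalues. All remaining assertions follow. $\square$

*Proof of Theorem 2.* Part (ii) is contained in Theorem 1, since $\kappa_j\to0$.

For (i), note that $\|B\|\le1$ and $B'=K-BKB$. By induction, each $x$-derivative of $B$ is bounded by a constant depending only on its order and on $\kappa_*$. By (13) and (14), the vector $\eta=K^{1/2}\psi$ satisfies
$$\eta'=-K^{1/2}BK^{1/2}\eta,\qquad V=-4\,\eta\cdot\eta.$$
Leibniz's rule gives $\|\partial_x^n\eta\|\le\mathrm{const}\,\|\eta\|$, and then $|\partial_x^nV|\le\mathrm{const}\,|V|$.

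Let $D=\partial_t^m\partial_x^n$. By (1), $DV$ is a polynomial in $V,V',V'',\dots$ without constant term. Since $|V|\le2\kappa_*^2$, there is a constant $M=M(m,n,\kappa_*)$ such that
$$|DV|\le M|V|,\qquad|DV_N|\le M|V_N|.$$
The second bound is the first one applied to $P_Nc$. Next, (14), (15), and $\|\psi_j\|_2=1$ from Lemma 4 give
$$\|V_N\|_1\le4\sum_j\kappa_j=\|V\|_1<\infty.$$
The functions $M(|V_N|+|V|)-|DV_N-DV|$ are nonnegative and converge pointwise to $2M|V|$ by (4). Fatou's lemma yields
$$2M\|V\|_1\le2M\|V\|_1-\limsup_{N\to\infty}\|DV_N-DV\|_1.$$
This is (8) for $p=1$. The case $p=\infty$ follows from $\|h\|_\infty\le\|h'\|_1$, valid when $h,h'\in L^1$. Hölder's inequality gives the remaining $p$.

For (iii), fix $k\in\mathbb R\setminus\{0\}$. The transmission coefficient $T$ and the left reflection coefficient $R$ of a real potential $Q\in L^1(\mathbb R)$ are given by the standard formulas (cf. [3, 8])
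$$\mu(x)=1+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}\,Q(y)\mu(y)\,dy,$$
$$\frac1T=1-\frac1{2ik}\int_{\mathbb R}Q\mu\,dy,\qquad\frac RT=\frac1{2ik}\int_{\mathbb R}e^{2iky}Q\mu\,dy.$$
The right reflection coefficient has the same modulus as $R$. The $n$th term of the Neumann series for $\mu$ is continuous in $Q$ as a map from $L^1$ to $L^\infty$, and it is bounded by $(\|Q\|_1/|k|)^n/n!$. So $1/T$ and $R/T$ depend continuously on $Q\in L^1$.

Since $V_N\to V_\infty$ in $L^1$ and $V_N$ is reflectionless with transmission coefficient (3), we obtain $R=0$ and (9) for real $k\neq0$. As $\sum_j\kappa_j<\infty$, the product converges locally uniformly on the set in (9) and provides the analytic continuation. $\square$

The proof of Lemma 4 hardly uses that $K$ is diagonal. Let $K\ge0$ be any bounded injective operator on a real Hilbert space, with a cyclic vector $c$ such that $\int_0^\infty\|e^{-xK}c\|^2dx<\infty$. After complexification, only the first paragraph of Step 3 has to change. The spectral projection of $H_0\oplus(-K^2)$ for $(-\infty,0)$ shows that $\mathcal R$ contains every $(0,Jf)$. If $\xi\cdot Jf=0$ for all $f\in\mathcal D$, then $\xi\cdot\psi\equiv0$, so $G\xi\equiv\xi$ by (12). Hence $C\xi\equiv0$, then $\xi\cdot\varphi\equiv0$, and $\xi=0$ by cyclicity. Thus $H$ is unitarily equivalent to $H_0\oplus(-K^2)$ in this case too, whatever the spectral type of $K$; compare the potentials in [14].

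## Acknowledgments

The ingredients above have well-known sources.

- The vector $\psi$ and the formula for $V$ in (14) come from [4, 10] and, for infinitely many solitons, from [5]. The bound in (14) is known from the work of Lundina and Marchenko; see [12].
- Solving the KdV equation through operator identities such as (11) is the method of Marchenko [11], developed for instance in [1, 2]. The Riccati equation for $G$ is studied by Mykytyuk and Sushchyk [13].
- The operator $W$ is the formal adjoint of the Gel'fand–Levitan–Marchenko transformation operator. For a single eigenvalue, the total derivative in Step 1 and the resulting unitary equivalence are due to Gesztesy and Teschl [7, Lemma 2.1 and Theorem 3.2].

The contribution of this note is to carry out that last argument directly in $\ell^2(\mathbb N)$, where it replaces the whole spectral analysis of [5] and yields (7).
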